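\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Cpi}{\mathcal C^{\mathrm{pi}}}
\newcommand{\Csm}{\mathcal C^{\text{\rm sub-sm}}}
\newcommand{\I}{\mathcal I}
\newcommand{\Dom}{\mathcal D}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\hC}{\widehat C}

\title{Path Independent Composition of Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An organization whose divisions compete for the same items must compose their choice functions into one. We determine all composition rules that preserve path independence. A rule may use any information about how the components choose within the menu, provided that each component ends up with its choice from what the others leave available. For nonempty-valued components, and for arbitrary constraints on who may share an item, such a rule preserves path independence if and only if it is component-proposing deferred acceptance with fixed priorities. No stability or incentive axiom is assumed. For private goods, either neutrality or efficiency then singles out lexicographic composition. We also treat unacceptable items, size monotonicity, and constraints that link different items.
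\end{abstract}

\section{Introduction}

A choice function says which items are kept from each menu. Many choice functions in market design are assembled from parts: a firm hires for several divisions, and a school fills several kinds of seats. The rest of the market sees only the set of applicants that the organization takes. Matching theory asks that this aggregate choice be \emph{path independent} \citep{Plott}, since that property guarantees that stable matchings exist \citep{Blair,CY17}.

The usual method of assembly is lexicographic. The components take turns, and each chooses from what its predecessors have not excluded \citep{KS}. \citet{HM} take this form as given and characterize the exclusions under which it preserves path independence. Behind their question lies a larger one. Among \emph{all} ways of composing choice functions, which preserve path independence, and when is the lexicographic form unavoidable?

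We answer this without prescribing any procedure. We fix only which groups of components may hold an item together. Some cases are:
\begin{itemize}
\item Private goods: an item has at most one holder.
\item Free reuse, as in \citet{AM}: any group may share an item.
\item Item capacities: item $x$ has at most $k_x$ holders.
\item Rivalries: specified pairs of components may not share an item.
\end{itemize}
We ask two things of a rule. Its choice from a menu may not depend on how the components treat items outside the menu. And it must be possible to distribute the chosen items so that each component holds its choice from what the others leave available. For private goods, the second requirement is lexicographic composition with the order of turns removed. There are typically many such distributions, and the rule may select among them in any way.

Our main result is that such a rule preserves path independence if and only if it is the deferred acceptance algorithm of \citet{GS}, with the components proposing and with a fixed priority over components attached to each item (Theorem~\ref{thm:main}). The priorities, the algorithm, and the side that proposes are all consequences of path independence. For private goods it follows that lexicographic composition is the only such rule that treats items alike, and the only one that is efficient (Corollary~\ref{cor:lex}). The theorem also determines which constraints are compatible with path independence under some rule. Rivalries, for instance, must form a comparability graph (Corollary~\ref{cor:graph}).

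Theorem~\ref{thm:main} concerns components that choose something from every nonempty menu. If items may be unacceptable, a rule can depart from deferred acceptance only by choosing more, and only at menus where deferred acceptance leaves a component with nothing (Theorem~\ref{thm:unacc}). If size monotonicity is to be preserved too, we need not assume that the chosen items can be distributed at all. It is enough that the rule takes the union of the components' choices when these are disjoint (Theorem~\ref{thm:sm}).

That deferred acceptance has the required properties follows from standard comparative statics \citep{KC,Roth,CY17}. Our contribution is the converse. \citet{KM} and \citet{EK16} also characterize deferred acceptance with priorities derived from the rule, and we borrow their idea of reading priorities from contests over one object. Their agents have unit demand, and their monotonicity and incentive axioms restrict who receives what. Here demands are arbitrary path independent choice functions, and path independence restricts only the set of items taken by someone. \citet{Papai} and \citet{EK03} derive sequential or serial dictatorship from efficiency together with incentive or solidarity axioms, and \citet{Alva} relates hierarchy within organizations to stability. \citet{CY18}, \citet{DDY}, and \citet{Danilov} study choice functions that have a lexicographic form. Finally, \citet{AA} and \citet{KP} study Arrovian aggregation of choice functions when the decision on an item depends only on which components choose that item from the same menu. That condition is much stronger than ours, and it already rules out lexicographic composition of private goods.

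Section~\ref{sec:def} gives the model and Section~\ref{sec:main} the main result. Section~\ref{sec:other} treats unacceptable items and size monotonicity, and Section~\ref{sec:across} treats constraints that link items. Section~\ref{sec:disc} discusses the limits of the results. Proofs are collected in the appendix.

\section{Definitions}\label{sec:def}

The set $X$ of \textbf{items} is countably infinite, and we fix an enumeration of it. A \textbf{menu} is a finite subset of $X$. We write $A+x$ for $A\cup\{x\}$. A \textbf{choice function} $C$ assigns to each menu $Y$ a set $C(Y)\subseteq Y$. The other items of $Y$ are \textbf{rejected}. We use three properties, each required for all $Y\subseteq Y'$:
\begin{itemize}
\item \textbf{Substitutes:} $C(Y')\cap Y\subseteq C(Y)$.
\item \textbf{Consistency:} if $C(Y')\subseteq Y$, then $C(Y)=C(Y')$.
\item \textbf{Size monotonicity:} $|C(Y)|\le|C(Y')|$.
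\end{itemize}
A choice function is \textbf{path independent} if $C(Y\cup Y')=C(C(Y)\cup C(Y'))$ for all menus $Y$ and $Y'$. This is equivalent to substitutes together with consistency \citep{AM}. Let $\Cpi$ be the set of path independent choice functions. Let $\Csm$ be the set of those satisfying substitutes and size monotonicity. These two properties imply consistency, so $\Csm\subseteq\Cpi$.

An item $x$ is \textbf{acceptable} if $C(\{x\})=\{x\}$. A path independent $C$ never chooses an unacceptable item, and $C(Y)=\emptyset$ exactly when $Y$ has no acceptable item. We write $\Cpi_+$ and $\Csm_+$ for the subdomains in which every item is acceptable. These consist of the nonempty-valued choice functions.

Let $N=\{1,\dots,n\}$ be the set of \textbf{components}. A \textbf{composition rule} on a domain $\Dom$ assigns a choice function $F(C)$ to each profile $C=(C_1,\dots,C_n)\in\Dom^n$, subject to the following condition.
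\begin{quote}
\textbf{Independence.} If $C_i(A)=C_i'(A)$ for all $i\in N$ and all $A\subseteq Y$, then $F(C)(Y)=F(C')(Y)$.
\end{quote}
Thus the organization may ask its divisions anything about the applicants in the menu, but nothing about those who did not apply. The rule \textbf{preserves} a property if $F(C)$ has it for every $C\in\Dom^n$.

A \textbf{sharing constraint} $\I=(\I_x)_{x\in X}$ lists the groups of components that may hold each item. Each $\I_x$ is a family of subsets of $N$ that is closed under taking subsets and contains all singletons. For \textbf{private goods}, $\I_x$ consists of the sets with at most one member.

An \textbf{allocation} is a list $Z=(Z_1,\dots,Z_n)$ of menus. The holders of $x$ are $H_x(Z)=\{i:x\in Z_i\}$. The items \textbf{excluded} for component $i$ are
\[
E_i(Z)=\{x: H_x(Z)\cup\{i\}\notin\I_x\}.
\]
This set depends only on what the other components hold. The items of a menu $Y$ outside $E_i(Z)$ are \textbf{available} to $i$. The allocation is \textbf{settled} at $Y$ if
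\begin{equation}\label{eq:settled}
Z_i=C_i(Y\setminus E_i(Z))\qquad\text{for all }i\in N.
\end{equation}
In a settled allocation, $H_x(Z)\in\I_x$ for every $x$. A rule \textbf{respects} $\I$ if, for every $C$ and $Y$, we have $F(C)(Y)=\bigcup_iZ_i$ for some allocation $Z$ that is settled at $Y$. We impose no relation between the allocations used at different menus.

For private goods, the \textbf{lexicographic composition} in a given order of $N$ lets each component choose from the items that earlier components have not chosen. By consistency, the resulting allocation is settled.

\section{Path Independence and Deferred Acceptance}\label{sec:main}

In this section the domain is $\Cpi_+$. We first describe a family of rules that preserve path independence. We then show how an arbitrary such rule reveals the member of the family that it equals.

\subsection{Deferred Acceptance}

A \textbf{priority} for item $x$ is a choice function $D_x$ on the subsets of $N$ such that $D_x$ satisfies substitutes and, for each $T\subseteq N$, the set $D_x(T)$ is maximal among the subsets of $T$ that belong to $\I_x$. A \textbf{priority structure} for $\I$ is a list $D=(D_x)_{x\in X}$ of priorities. For private goods, a priority selects the first member of $T$ in a linear order of $N$. That order begins with $D_x(N)$, continues with $D_x(N\setminus D_x(N))$, and so on.

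In deferred acceptance, components make offers to items, and each item declines the offers that its priority does not select. Formally, given $C$ and $Y$, set $T_x^0=\emptyset$ for each $x\in Y$. For $t\ge1$, let
\begin{align*}
Y_i^t&=\{x\in Y: i\notin T_x^{t-1}\setminus D_x(T_x^{t-1})\},\\
T_x^t&=T_x^{t-1}\cup\{i:x\in C_i(Y_i^t)\}.
\end{align*}
So $Y_i^t$ consists of the items that have not declined $i$ before round $t$, and $T_x^t$ consists of the components that have made an offer to $x$ by round $t$. Both sequences are eventually constant. Denote their final values by $Y_i$ and $T_x$, and put
\[
\mu_i=C_i(Y_i),\qquad \DA_D(C)(Y)=\bigcup_{i\in N}\mu_i.
\]

\begin{claim}\label{cl:suff}
For every priority structure $D$ for $\I$, $\DA_D$ is a composition rule that respects $\I$ and preserves path independence.
\end{claim}

It matters that the components propose.

\begin{example}\label{ex:side}
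Take private goods and two components. The first chooses $x$ alone if it is present. Otherwise it chooses whichever of $y$ and $z$ are present, and it takes $w$ only as a last resort. The second chooses one item according to $y\succ w\succ x\succ z$. Items $y$ and $z$ rank component 1 first, while $x$ and $w$ rank component 2 first.

Suppose the \emph{items} propose. From $\{x,y,z\}$ all three are chosen. When $w$ is added, it displaces $x$, which displaces $y$ and $z$, and then $y$ displaces $w$. The result is $\{x,y\}$, which violates consistency. If the components propose, the result is $\{x,y\}$ from both menus.
\end{example}

\subsection{Revealed Priorities}

Now let $F$ be any composition rule on $\Cpi_+$ that respects $\I$ and preserves path independence. The rule does not report who holds an item, but we can find out by seeing whose second choice becomes redundant.

Fix $x\in X$, a set $T\subseteq N$, and distinct further items $v_1,\dots,v_n$. In a \textbf{$T$-test}, the menu is $\{x,v_1,\dots,v_n\}$ and each component chooses one item according to a ranking. Each $j\in T$ ranks $x$ first and $v_j$ second. Each $j\notin T$ ranks $v_j$ first and $x$ second. The remaining items follow in the order of the enumeration. Let $D^F_x(T)$ be the set of components $j$ such that $F$ rejects $v_j$.

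\begin{claim}\label{cl:priority}
The set $D^F_x(T)$ does not depend on the items $v_1,\dots,v_n$, and $D^F$ is a priority structure for $\I$.
\end{claim}

These tests determine the rule everywhere. The two inclusions have different proofs.

\begin{claim}\label{cl:upper}
For all $C$ and $Y$, $F(C)(Y)\subseteq\DA_{D^F}(C)(Y)$.
\end{claim}

To prove this, we give each component a slightly inferior copy of every item that it receives under deferred acceptance. The tests force $F$ to reject each copy. The copies, in turn, force $F$ to reject everything that deferred acceptance rejects. Consistency then lets us delete all of the copies at once. Like $w$ in Example~\ref{ex:side}, they cause rejections and are then rejected themselves, as the interrupters of \citet{Kesten} do.

\begin{claim}\label{cl:lower}
For all $C$ and $Y$, $\DA_{D^F}(C)(Y)\subseteq F(C)(Y)$.
\end{claim}

Here we add \emph{probes}: items that a component chooses exactly when it wants a given item and does not have it. The probes make the internal allocation visible in the aggregate choice, and this lets us follow the algorithm round by round.

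\subsection{The Characterization}

\begin{theorem}\label{thm:main}
Let $\I$ be any sharing constraint. A composition rule on $\Cpi_+$ respects $\I$ and preserves path independence if and only if it equals $\DA_D$ for a priority structure $D$ for $\I$. The priority structure is unique.
\end{theorem}

For private goods, the theorem leaves exactly one choice to the designer: an order of the components for each item. Lexicographic composition is the case in which all items have the same order. Either of two familiar requirements forces this case.

A rule is \textbf{neutral} if relabeling the items by a permutation of $X$, in both the profile and the menu, relabels its choice in the same way. Utility functions $U_1,\dots,U_n$ on the subsets of $Y$ \textbf{generate} $C$ on $Y$ if, for all $i$ and all $A\subseteq Y$, the set $C_i(A)$ is the unique maximizer of $U_i$ among the subsets of $A$. A rule is \textbf{efficient} if, whenever utilities generate $C$ on $Y$, the set $F(C)(Y)$ is the union of an allocation that is Pareto efficient among allocations of disjoint subsets of $Y$.

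\begin{corollary}\label{cor:lex}
Let $F$ be a composition rule on $\Cpi_+$ that respects private goods and preserves path independence. The following are equivalent: $F$ is neutral; $F$ is efficient; $F$ is the lexicographic composition in some fixed order.
\end{corollary}

Theorem~\ref{thm:main} also says that a sharing constraint is compatible with path independence exactly when every item admits a priority. For pairwise constraints this has a simple form. The comparability graph of a partial order joins each pair of distinct comparable elements.

\begin{corollary}\label{cor:graph}
Suppose each $\I_x$ is the family of independent sets of a graph $\Gamma_x$ on $N$. Some composition rule on $\Cpi_+$ respects $\I$ and preserves path independence if and only if every $\Gamma_x$ is a comparability graph. The priorities for $x$ are exactly the functions that select the maximal elements of a partial order whose comparability graph is $\Gamma_x$.
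\end{corollary}

For example, if the rivalries over one item form a cycle of length five, no rule works.

\section{Other Domains and Properties}\label{sec:other}

\subsection{Unacceptable Items}

On the domain $\Cpi$, a rule can observe the set $S_x$ of components that find $x$ acceptable, and the priority of $x$ may depend on it. An \textbf{extended priority structure} specifies, for each $x\in X$ and $S\subseteq N$, a priority $D_{x,S}$ on the subsets of $S$. The rule $\DA_D$ uses $D_{x,S_x}$ in place of $D_x$.

Disjoint menus $Y$ and $Y'$ are \textbf{unrelated} if $C_i(A\cup A')=C_i(A)\cup C_i(A')$ for all $i$, all $A\subseteq Y$, and all $A'\subseteq Y'$. A rule is \textbf{separable} if $F(C)(Y\cup Y')=F(C)(Y)\cup F(C)(Y')$ whenever $Y$ and $Y'$ are unrelated.

\begin{theorem}\label{thm:unacc}
Let $F$ be a composition rule on $\Cpi$ that respects $\I$ and preserves path independence. There is a unique extended priority structure $D$ for $\I$ such that
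\[
\DA_D(C)(Y)\subseteq F(C)(Y)\qquad\text{for all $C$ and $Y$.}
\]
Equality holds whenever deferred acceptance gives every component at least one item. If $F$ is separable, equality always holds. Conversely, every such $\DA_D$ is separable, respects $\I$, and preserves path independence.
\end{theorem}

The exception for components that receive nothing cannot be dropped.

\begin{example}
Take private goods and two components. Let component 1 choose first, except that component 2 chooses first from menus with at most one item acceptable to it. Call these menus thin.

Subsets of thin menus are thin, and an item rejected from a thin menu would also be rejected if 1 chose first. So the rule preserves substitutes. For consistency, suppose that deleting rejected items makes a menu thin. Then 2 rejected an acceptable item, so it chose an item that 1 passed over. This is its only acceptable item in the thin menu, where the two orders therefore agree.

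The rule always chooses at least what the order $1,2$ does. It chooses strictly more from $\{x,v\}$ if 1 picks one item according to $x\succ v$ and 2 accepts only $x$. By the uniqueness in Theorem~\ref{thm:unacc}, it is not a deferred acceptance rule.
\end{example}

\subsection{Size Monotonicity}

Applications often require size monotonicity as well \citep{HMil}. In that case the assumption of a settled allocation can be replaced by a condition that is silent whenever two components want the same item. A rule is \textbf{faithful} if $F(C)(Y)=\bigcup_iC_i(Y)$ whenever the sets $C_i(Y)$ are pairwise disjoint.

\begin{theorem}\label{thm:sm}
For a composition rule $F$ on $\Csm_+$, the following are equivalent.
\begin{enumerate}
\item $F$ is faithful and preserves substitutes and size monotonicity.
\item $F$ respects private goods and preserves path independence.
\item $F=\DA_D$, where each $D_x$ is given by a linear order of $N$.
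\end{enumerate}
For a composition rule on $\Csm$, each of conditions 1 and 2 implies the conclusions about $F$ in Theorem~\ref{thm:unacc}, with private goods.
\end{theorem}

\section{Constraints Across Items}\label{sec:across}

A sharing constraint treats each item separately. In matching with contracts, by contrast, one contract can exclude other contracts with the same doctor. Lexicographic composition then fails to preserve path independence \citep[Section 6]{HM}. No other rule repairs this.

Partition $X$ into infinitely many classes, and identify an allocation with the set of pairs $(x,i)$ such that $x\in Z_i$. A \textbf{conflict system} is a family of finite sets of pairs, called conflicts, none of which contains another. Each conflict involves at least two components, and all of its items lie in one class. An item $x$ is excluded for $i$ if $(x,i)$, together with the pairs of the other components, contains a conflict. An allocation is settled if it contains no conflict and satisfies \eqref{eq:settled}. Sharing constraints are the conflict systems in which each conflict involves a single item.

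\begin{proposition}\label{prop:across}
If a composition rule on any of our four domains respects a conflict system and preserves substitutes, then each conflict involves a single item.
\end{proposition}

Together with Theorem~\ref{thm:main}, this determines, for every conflict system, all rules on $\Cpi_+$ that respect it and preserve path independence.

\section{Discussion}\label{sec:disc}

Our results concern rules that work for all inputs in a domain closed under composition, as is needed when the components are themselves composite. A rule designed only for responsive inputs, which pick the best items in a ranking up to a quota, has more freedom.

\begin{example}
Let component 1 have quota two and component 2 quota one, with all items acceptable. Choose menus of at most three items in full. In a larger menu, let $a,b,c$ be the three best items for 1, in order, and let $e,f$ be the two best for 2. Choose $a$, $b$, and the first of $e,f,c$ that is not in $\{a,b\}$.

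This rule satisfies independence. It respects private goods, since at each menu it agrees with one of the two lexicographic orders. Checking the three cases shows that deleting an item never causes another chosen item to be rejected. As the rule is also size monotonic, it is path independent.

It is not deferred acceptance. Problems with $e=a$ and $f\notin\{a,b,c\}$ would force every item $a$ to rank component 1 first. But when $\{e,f\}=\{a,b\}$, the rule chooses $c$, which need not be the third best item for 2.
\end{example}

We have also left aside exclusions that depend on the total number of items chosen, such as the thresholds of \citet{HM}. These are not conflict systems in our sense. We do not classify the rules for those constraints or for the responsive domain.

\appendix
\section{Proofs}

\subsection{Preliminaries}

We also consider choice functions defined on the subsets of a finite set, and we use the same names for their domains. We need four constructions.
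\begin{description}
\item[Sum.] Given $C$ and $C'$ on disjoint sets $M$ and $M'$, choose $C(A\cap M)\cup C'(A\cap M')$ from $A$.
\item[Fallback.] Given $C$ on $M$ and a linearly ordered set $W$ disjoint from $M$, choose $C(A\cap M)$ if this is nonempty. Otherwise choose the first item of $A\cap W$, if there is one.\footnote{This is a lexicographic composition with threshold one in the sense of \citet{HM}.}
\item[Copies.] Given $C$ on $M$, enlarge each $x\in M$ to a finite, linearly ordered set of copies, one of which is $x$ itself. Let $\pi(A)\subseteq M$ be the set of items with a copy in $A$. Choose the best copy in $A$ of each item of $C(\pi(A))$.
\item[Probes.] Given $C$ on $M$, say that $B\subseteq M$ \textbf{leaves room} for $x$ if $x\notin B$ and $x\in C(B+x)$. Add a new item $p_x$ for each acceptable $x$. Choose $C(A\cap M)$ together with each $p_x\in A$ such that $A\cap M$ leaves room for $x$.
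\end{description}

\begin{lemma}\label{lem:constr}
All four constructions preserve path independence, and the first three preserve size monotonicity. If every original item is acceptable, so is every item of the result. If $C$ is path independent, then $B$ leaves room for $x$ if and only if $C(B)$ does.
\end{lemma}

\begin{proof}
The statements about sums and about acceptability are immediate. Let $A'\subseteq A$.

For a fallback, a chosen item of $M$ remains chosen in $A'$, if present, by substitutes. If an item of $W$ is chosen from $A$, then $A\cap M$ has no acceptable item. Neither has $A'\cap M$, so that item also remains chosen if present. If $A'$ contains the choice from $A$, then $C(A'\cap M)=C(A\cap M)$, and the choice is unchanged. The number of items chosen from $A$ is the larger of $|C(A\cap M)|$ and $\min\{1,|A\cap W|\}$, which gives size monotonicity.

For copies, $\pi(A')\subseteq\pi(A)$, and a best copy in $A$ is a best copy in $A'$ if it is present. This gives substitutes. If $A'$ contains the choice from $A$, then $C(\pi(A))\subseteq\pi(A')$, which gives consistency. The number of items chosen is $|C(\pi(A))|$.

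For probes, if $B$ leaves room for $x$, then by substitutes so does every subset of $B$. Conversely, suppose that $C(B)$ leaves room for $x$. Since $C(B+x)\subseteq C(B)+x\subseteq B+x$, we have $C(B+x)=C(C(B)+x)\ni x$. Also $x\notin B$, since otherwise $x\in C(B)$. So $B$ leaves room for $x$. The first implication gives substitutes for the construction, and the equivalence gives consistency.
\end{proof}

The next lemma covers both ordinary and extended priority structures. At a given profile, we write $D_x$ for $D_{x,S_x}$.

\begin{lemma}\label{lem:da}
In deferred acceptance with path independent components, the following hold for all $x\in Y$, $i\in N$, and $t\ge1$.
\begin{enumerate}
\item[(a)] $Y_i^{t+1}\subseteq Y_i^t$, and if $i\in D_x(T_x^t)$, then $x\in C_i(Y_i^t)$.
\item[(b)] $H_x(\mu)=D_x(T_x)$. In particular, $x$ is chosen if and only if $T_x\ne\emptyset$.
\item[(c)] If $i\notin T_x$, then $x\notin\mu_i$ and $C_i(\mu_i+x)=\mu_i$.
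\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $T_x^t$ increase with $t$. Since $D_x$ satisfies substitutes, so do the sets $T_x^t\setminus D_x(T_x^t)$. This gives the inclusion. If $i\in D_x(T_x^t)$, then $x\in C_i(Y_i^s)$ for some $s\le t$, and $x\in Y_i^{t+1}\subseteq Y_i^t\subseteq Y_i^s$. Substitutes gives $x\in C_i(Y_i^t)$.

(b) Part (a) gives $D_x(T_x)\subseteq H_x(\mu)$. If $x\in\mu_i$, then $i\in T_x$ and $x\in Y_i$, so $i\in D_x(T_x)$. Since $\I_x$ contains all singletons, $D_x(T_x)$ is nonempty whenever $T_x$ is.

(c) Here $x\in Y_i\setminus\mu_i$, so consistency applies.
\end{proof}

\subsection{Proofs From Section~\ref{sec:main}}

\begin{proof}[Proof of Claim~\ref{cl:suff}]
The argument applies on all four domains and to extended priority structures. The algorithm consults the components only on subsets of $Y$, so it satisfies independence.

If $x\in Y\setminus Y_i$, then $i\in T_x\setminus D_x(T_x)$. By maximality and Lemma~\ref{lem:da}(b), $x\in E_i(\mu)$. Hence $\mu_i\subseteq Y\setminus E_i(\mu)\subseteq Y_i$, and $\mu$ is settled by consistency.

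Let $Y\subseteq Y'$, and mark the run from $Y'$ with primes. We show by induction that $(T'_x)^t\subseteq T_x^t$ for all $x\in Y$. If this holds for $t-1$, then $Y_i^t\subseteq(Y'_i)^t$, because $D_x$ satisfies substitutes. Let $x\in Y\cap C_i((Y'_i)^t)$. If $x\in Y_i^t$, then $x\in C_i(Y_i^t)$. If not, then $i\in T_x^{t-1}$. Either way $i\in T_x^t$, which completes the induction. In the limit,
\begin{equation}\label{eq:mono}
T'_x\subseteq T_x\ \text{ for all }x\in Y,\qquad Y_i\subseteq Y_i'\ \text{ for all }i\in N.
\end{equation}
Substitutes follows from Lemma~\ref{lem:da}(b).

Finally, suppose that $Y$ contains every item chosen from $Y'$. Then no item outside $Y$ receives an offer in the run from $Y'$. If the two runs make the same offers before round $t$, then $C_i((Y'_i)^t)\subseteq(Y'_i)^t\cap Y=Y_i^t$. So they make the same offers in round $t$. This proves consistency.
\end{proof}

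We prove the necessity statements in a form that also serves Section~\ref{sec:other}. In Lemmas~\ref{lem:pad}--\ref{lem:lower}, $\Dom$ is one of the four domains, $F$ is a composition rule on $\Dom$ that preserves path independence, and one of the following holds.
\begin{itemize}
\item[(H1)] $F$ respects $\I$.
\item[(H2)] $\Dom$ is $\Csm$ or $\Csm_+$, $F$ is faithful and preserves size monotonicity, and $\I$ denotes private goods.
\end{itemize}

\paragraph{Padded problems.}
We would like to add items that matter to only one component. Since such items are not allowed on $\Cpi_+$ or $\Csm_+$, we let the other components take them as a last resort.

A \textbf{padded problem} consists of a menu $Y$ of \textbf{real} items, nonempty menus $V_1,\dots,V_n$ of \textbf{auxiliary} items, and for each $j$ a choice function $\hC_j\in\Dom$ on $Y\cup V_j$ that finds every item of $V_j$ acceptable. The sets $Y,V_1,\dots,V_n$ are disjoint. Put $V=\bigcup_jV_j$ and $M=Y\cup V$. For $A\subseteq M$, write $\hC_j(A)$ for $\hC_j(A\cap(Y\cup V_j))$.

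The \textbf{actual} choice function of $j$ is $\hC_j$ with fallback $V\setminus V_j$, ordered by the enumeration of $X$. Adding $X\setminus M$ as a further fallback extends it to a member of $\Dom$ on $X$. Let $G$ be the choice function that $F$ assigns to the actual profile. It is path independent.

By independence, $G(A)$ depends only on $A$, on its division into real items and the sets $V_j$, and on the values of the $\hC_j$ on subsets of $A$. In particular, if each $\hC_j$ agrees with $C_j$ on the subsets of $Y$, then $G(Y)=F(C)(Y)$. Call $A\subseteq M$ \textbf{full} if it meets every $V_j$.

\begin{lemma}\label{lem:pad}
Let $A$ be a full menu in a padded problem.
\begin{enumerate}
\item[(a)] Under (H1), $G(A)$ is the union of an allocation that is settled at $A$ for $\hC$. In any such allocation, the items of $A\cap V_j$ are available to $j$ and are held by no other component.
\item[(b)] If no $\hC_j(A)$ contains a real item, then $G(A)=\bigcup_j\hC_j(A)$.
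\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be settled for the actual profile, with union $G(A)$. Let $J$ be the set of $j$ such that $\hC_j(A\setminus E_j(Z))=\emptyset$. A component $j\notin J$ holds only items of $Y\cup V_j$. A component in $J$ holds at most one item.

If $j\in J$, every item of $A\cap V_j$ is excluded for $j$. It is therefore held by another component, which must belong to $J$. Since $A$ is full, there are at least $|J|$ such items in all. It follows that $A\cap V_j$ is a singleton $\{v_j\}$ for each $j\in J$, and that the members of $J$ together hold exactly these items.

Replace $Z_j$ by $\{v_j\}$ for each $j\in J$. This changes neither the union nor the holders of any other item. So each $j\notin J$ holds its $\hC_j$-choice from what is available. For $j\in J$, the only available item acceptable to $\hC_j$ is now $v_j$. Thus the new allocation is settled for $\hC$. The last statement holds because $\hC_k$ never chooses from $V_j$ when $k\ne j$.

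(b) Under (H1), take the allocation from (a). The set available to $j$ contains $\hC_j(A)$, so by consistency $j$ holds $\hC_j(A)$. Under (H2), the actual choices from $A$ are the sets $\hC_j(A)\subseteq V_j$, which are disjoint.
\end{proof}

\paragraph{Tests.}
Fix $x\in X$ and $S\subseteq N$, with $S=N$ on the domains $\Cpi_+$ and $\Csm_+$. A \textbf{test} for $(x,S)$ is a padded problem in which $Y=\{x\}$, each $V_j$ is a singleton $\{v_j\}$, and $x$ is acceptable to exactly the members of $S$. Component $j$ \textbf{prefers} one of $x$ and $v_j$ if $\hC_j$ chooses only that item from $\{x,v_j\}$. It may also choose both. Every $j\notin S$ prefers $v_j$.

For $T\subseteq S$, a \textbf{$T$-test} is a test in which the members of $T$ prefer $x$ and every other $j$ prefers $v_j$. For $S=N$ this is the definition in Section~\ref{sec:main}. An item is rejected in a test if $G$ rejects it from $\{x,v_1,\dots,v_n\}$.

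\begin{lemma}\label{lem:test}
In a $T$-test, the set of $j$ for which $v_j$ is rejected is maximal among the subsets of $T$ that belong to $\I_x$.
\end{lemma}

\begin{proof}
Under (H1), take $Z$ from Lemma~\ref{lem:pad}(a). Each $j\notin T$ holds only $v_j$. Each $j\in T$ holds only $x$ if $x$ is available to it, and only $v_j$ otherwise. So the set in question is $H_x(Z)$. It is a subset of $T$, it belongs to $\I_x$, and $x$ is excluded for all other members of $T$.

Under (H2), the case $T=\emptyset$ follows from Lemma~\ref{lem:pad}(b). Let $T\neq\emptyset$ and $A=\{x,v_1,\dots,v_n\}$. Each $\hC_j$ picks one item according to a ranking. Add to $V_j$ a new item $w_j$ at the top of that ranking. For each $i$, the components choose distinct items from $A\cup\{w_j:j\ne i\}$. By faithfulness and substitutes, $G(A)$ contains the item that $i$ chooses. Hence $G(A)$ contains $x$ and every $v_k$ with $k\notin T$.

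Faithfulness also shows that $G$ chooses $n$ items from $\{v_1,\dots,v_n\}$ and $n$ items from $A\cup\{w_1,\dots,w_n\}$. By size monotonicity, $|G(A)|=n$. So exactly one item is rejected, and it is $v_j$ for some $j\in T$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose $v_i$ is rejected in a $T$-test for $(x,S)$. Consider any test for $(x,S)$, with auxiliary items $v_1',\dots,v_n'$, in which $i$ prefers $x$ and each $k\notin T$ prefers $v_k'$. Then $v_i'$ is rejected in that test.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:test}, $i\in T$. Suppose first that the two tests have no auxiliary item in common. Form a padded problem with $Y=\{x\}$ and $V_j=\{v_j,v_j'\}$ as follows.
\begin{itemize}
\item Component $i$ picks one item according to $x\succ v_i\succ v_i'$.
\item Each $k\notin T$ picks one item according to $v_k'\succ v_k\succ x$, with $x$ unacceptable if $k\notin S$.
\item Each $j\in T\setminus\{i\}$ chooses from $\{x,v_j'\}$ as in the second test and has $v_j$ as a fallback.
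\end{itemize}
This problem restricts to each of the two tests. So $G$ rejects $v_i$ from $\{x,v_1,\dots,v_n\}$. By Lemma~\ref{lem:pad}(b), it rejects from $V$ the item $v_i'$ and every $v_j$ with $j\ne i$. By substitutes, it rejects all of $v_1,\dots,v_n,v_i'$ from $M$. Delete $v_1,\dots,v_n$. By consistency, $v_i'$ is rejected in the second test.

If the tests have auxiliary items in common, apply this argument twice, passing through a $T$-test whose auxiliary items are new.
\end{proof}

Let $D_{x,S}(T)$ be the set of $j$ for which $v_j$ is rejected in a $T$-test for $(x,S)$.

\begin{proof}[Proof of Claim~\ref{cl:priority}]
Applied to two $T$-tests, Lemma~\ref{lem:transfer} shows that $D_{x,S}(T)$ is well defined. If $i\in D_{x,S}(T)$ and $i\in T'\subseteq T$, the same lemma applied to a $T'$-test gives $i\in D_{x,S}(T')$. So $D_{x,S}$ satisfies substitutes. By Lemma~\ref{lem:test}, it is a priority. This holds on all four domains, and on $\Cpi_+$ we have $D_{x,N}=D_x^F$.
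\end{proof}

Now fix $C\in\Dom^n$ and a menu $Y$. Run deferred acceptance with the priorities $D_x=D_{x,S_x}$, and let $Q=\bigcup_j\mu_j$ be its outcome.

We define the \textbf{copy problem}, a padded problem whose real items are those of $Y$. To obtain $\hC_j$, start from $C_j$ on $Y$ and add the following auxiliary items:
\begin{itemize}
\item a copy $\ell_{x,j}$, ranked below $x$, for each $x\in\mu_j$;
\item a copy $u_{x,j}$, ranked above $x$, for each $x\in Y$ with $j\in S_x\setminus T_x$;
\item if $\mu_j=\emptyset$, an item $o_j$, added by a sum, that is chosen whenever it is present.
\end{itemize}
By Lemma~\ref{lem:constr}, $\hC_j\in\Dom$. Let $O$ be the set of items $o_j$, and let $L$ consist of $O$ and all items $\ell_{x,j}$. The menu $L$ is full. Since $C_j(\mu_j)=\mu_j$, we have $\hC_j(L)=L\cap V_j$.

\begin{lemma}\label{lem:upper}
In the copy problem, $G(M)\subseteq Q\cup O$. If every $\mu_j$ is nonempty, then $F(C)(Y)\subseteq Q$.
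\end{lemma}

\begin{proof}
By substitutes, it suffices to find, for each item outside $Q\cup O$, some submenu from which it is rejected.

Let $z\in Y\setminus Q$. Then $T_z=\emptyset$, so Lemma~\ref{lem:da}(c) gives $\hC_j(L+z)=L\cap V_j$ for all $j$. By Lemma~\ref{lem:pad}(b), $z$ is rejected from $L+z$.

Consider an item $u_{x,j}$. Since $j\notin T_x$, Lemma~\ref{lem:da}(c) shows that $\hC_j$ rejects it from $L+u_{x,j}$. By Lemma~\ref{lem:pad}(b), so does $G$.

Consider an item $\ell_{x,i}$. Here $i\in D_x(T_x)$. Let $v_i'=\ell_{x,i}$, let $v_k'=u_{x,k}$ for $k\in S_x\setminus T_x$, and let $v_j'$ be any item of $V_j$ for the remaining $j$. The restriction of the problem to $\{x,v_1',\dots,v_n'\}$ is a test for $(x,S_x)$ in which $i$ prefers $x$ and each $k\notin T_x$ prefers $v_k'$. By Lemma~\ref{lem:transfer}, $\ell_{x,i}$ is rejected there.

This proves the first statement. If every $\mu_j$ is nonempty, then $O=\emptyset$, so $G(M)\subseteq Q\subseteq Y$. By consistency, $F(C)(Y)=G(Y)=G(M)$.
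\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:upper}]
If every $\mu_j$ is nonempty, apply Lemma~\ref{lem:upper}. If $\mu_j=\emptyset$, then $Y_j=\emptyset$, because all items are acceptable. Every item of $Y$ has then received an offer, so $Q=Y$.
\end{proof}

Claim~\ref{cl:lower} is a case of the next lemma.

\begin{lemma}\label{lem:lower}
If $\Dom$ is $\Cpi$ or $\Cpi_+$ and (H1) holds, then $Q\subseteq F(C)(Y)$.
\end{lemma}

\begin{proof}
We form a different padded problem. To obtain $\hC_i$, start from $C_i$ on $Y$ and add a probe $p_{x,i}$ for each $x\in Y$ acceptable to $i$. Next, add for each such $x$ a copy $u_{x,i}$ ranked above $x$. Finally, add by a sum an item $o_i$ that is chosen whenever it is present. For $t\ge1$, let
\[
M^t=M\setminus\{u_{x,i}:x\in Y,\ i\in T_x^t\}.
\]
These menus are full, they contain $Y$ and all probes, and $M^{t+1}\subseteq M^t$.

By Lemma~\ref{lem:pad}(a), there is an allocation $Z^t$, settled at $M^t$ for $\hC$, whose union is $G(M^t)$. Let $B_i^t$ be the set of $x\in Y$ such that $Z_i^t$ contains $x$ or $u_{x,i}$. Then $B_i^t$ is the $C_i$-choice from the real items that have a copy available to $i$. Each probe $p_{x,i}$ is available to $i$, and no other component holds it. So the last statement of Lemma~\ref{lem:constr} gives, for $i\in S_x$,
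\begin{equation}\label{eq:probe}
p_{x,i}\in G(M^t)\iff x\notin B_i^t\text{ and }x\in C_i(B_i^t+x).
\end{equation}
We prove the following statements for all $t\ge1$:
\[
(\alpha_t)\quad B_i^t\subseteq Y_i^t\text{ for all }i,\qquad\qquad
(\beta_t)\quad D_x(T_x^t)\subseteq H_x(Z^t)\text{ for all }x\in Y.
\]
Since $Y_i^1=Y$, statement $(\alpha_1)$ holds.

\emph{Step 1: $(\alpha_t)$ implies $(\beta_t)$.} Let $j\in D_x(T_x^t)$. Take $x$, the probe $p_{x,j}$, the copy $u_{x,k}$ for each $k\in S_x\setminus T_x^t$, and $o_k$ for each remaining $k\ne j$. These items lie in $M^t$. They form a test in which $j$ prefers $x$ and each $k\notin T_x^t$ prefers its auxiliary item. By Lemma~\ref{lem:transfer} and substitutes, $p_{x,j}\notin G(M^t)$.

By Lemma~\ref{lem:da}(a), $x\in C_j(Y_j^t)$. With $(\alpha_t)$ and substitutes, this gives $x\in C_j(B_j^t+x)$. So \eqref{eq:probe} forces $x\in B_j^t$. Since $u_{x,j}\notin M^t$, we conclude that $x\in Z_j^t$.

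\emph{Step 2: $(\alpha_t)$ and $(\beta_t)$ imply $(\alpha_{t+1})$.} Let $x\in Y\setminus Y_i^{t+1}$, so that $i\in T_x^t\setminus D_x(T_x^t)$. By maximality, $D_x(T_x^t)\cup\{i\}\notin\I_x$. Hence $(\beta_t)$ gives $x\notin Z_i^t$. Since $u_{x,i}\notin M^t$, it follows that $x\notin B_i^t$.

For some $s\le t$ we have $x\in C_i(Y_i^s)$, and $B_i^t\subseteq Y_i^t\subseteq Y_i^s$. So $x\in C_i(B_i^t+x)$. By \eqref{eq:probe}, $p_{x,i}\in G(M^t)$. By substitutes, $p_{x,i}\in G(M^{t+1})$. Applying \eqref{eq:probe} at $t+1$ gives $x\notin B_i^{t+1}$, as required.

For large $t$, statement $(\beta_t)$ and Lemma~\ref{lem:da}(b) give $Q\subseteq G(M^t)$. By substitutes, $Q\subseteq G(Y)=F(C)(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Claim~\ref{cl:suff}, and necessity follows from Claims~\ref{cl:priority}--\ref{cl:lower}.

We prove uniqueness in a form valid on all four domains. Suppose that $\DA_{D'}(C)(Y)\subseteq F(C)(Y)$ for all $C$ and $Y$. Run $\DA_{D'}$ on a $T$-test for $(x,S)$. The members of $T$ make offers to $x$, and the other components make offers to their own auxiliary items. Those whom $x$ declines then turn to their own auxiliary items, and the algorithm stops. So $v_j$ is rejected exactly when $j\in D'_{x,S}(T)$. The assumed inclusion gives $D_{x,S}(T)\subseteq D'_{x,S}(T)$, and maximality gives equality.
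\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lex}]
Lexicographic composition is neutral. It is efficient because any allocation that all components weakly prefer must give the first component the same set, then the second, and so on.

For the converses, write $F=\DA_D$. It suffices to show that all items order the components in the same way. Indeed, in that case every item of $Y\setminus Y_i$ is held by a predecessor of $i$. So the set of items in $Y$ not held by predecessors of $i$ lies between $\mu_i$ and $Y_i$, and $C_i$ chooses $\mu_i$ from it.

If $F$ is neutral, permuting the priorities among the items leaves the rule unchanged. By uniqueness, all priorities are equal.

Suppose that $F$ is efficient, but that $x$ ranks $j$ above $i$ while $y$ ranks $i$ above $j$. Form a padded problem with real items $x$ and $y$. Let $V_i=\{p,q\}$, and let $\hC_i$ be the sum of the one-item choices given by $x\succ p$ and by $y\succ q$. Component $j$ picks one item according to $y\succ x\succ v_j$, and every other $k$ according to $v_k\succ x\succ y$. In deferred acceptance, $y$ declines $j$ and then $x$ declines $i$. The rejected items are $q$ and $v_j$.

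Define $U_i$ additively, with values $8,4,2,1$ for $x,y,p,q$, on those subsets of $\{x,y,p,q\}$ that $i$ chooses in full. Give the other singletons values in $(0,1)$ that decrease along the fallback order, and give all remaining sets the value $-1$. This generates the actual choice function of $i$. For each other component, assign positive values to singletons in the order of its ranking, $0$ to the empty set, and $-1$ to all other sets.

An efficient allocation is settled, since otherwise some component could switch to its choice from what the others leave. In a settled allocation that leaves $q$ and $v_j$ unassigned, $i$ must hold $y$, and so $j$ must hold $x$. Thus $Z_i\subseteq\{y,p\}$ and $Z_j=\{x\}$. Giving $\{x,q\}$ to $i$ and $\{y\}$ to $j$ is a Pareto improvement, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
By Theorem~\ref{thm:main}, it suffices to describe the priorities. Given a priority $D_x$, orient each edge of $\Gamma_x$ by writing $i>j$ if $D_x(\{i,j\})=\{i\}$. If $j\in D_x(T)$, then by substitutes no $i\in T$ satisfies $i>j$. If $j\in T\setminus D_x(T)$, then by maximality $j$ has a neighbor $i\in D_x(T)$, and substitutes gives $i>j$. So $D_x(T)$ is the set of undominated members of $T$. If $i>j>k$, then $D_x(\{i,j,k\})=\{i\}$, and therefore $i>k$. Thus $>$ is a partial order with comparability graph $\Gamma_x$.

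Conversely, for any such order, the maximal elements of $T$ form a maximal antichain in $T$, and selecting them satisfies substitutes.
\end{proof}

\subsection{Proofs From Section~\ref{sec:other}}

\begin{proof}[Proof of Theorem~\ref{thm:unacc}]
The proof of Claim~\ref{cl:priority} supplies $D$. Lemma~\ref{lem:lower} gives the inclusion, and Lemma~\ref{lem:upper} gives equality when every $\mu_j$ is nonempty. Uniqueness was shown in the proof of Theorem~\ref{thm:main}.

On the union of two unrelated menus, deferred acceptance runs separately on each of them. So $\DA_D$ is separable. Its other properties were shown in the proof of Claim~\ref{cl:suff}.

Finally, let $F$ be separable, and fix $C$ and $Y$. Take a set $O=\{o_1,\dots,o_n\}$ of new items, and let $C_j'(A)=C_j(A\cap Y)\cup(A\cap\{o_j\})$. From $Y\cup O$, deferred acceptance gives each component something. Hence $F(C')(Y\cup O)=\DA_D(C)(Y)\cup O$. The menus $Y$ and $O$ are unrelated under $C'$. Separability and independence now give $F(C)(Y)=\DA_D(C)(Y)$.
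\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
Suppose condition 3 holds. The proof of Claim~\ref{cl:suff} gives condition 2. If the sets $C_i(Y)$ are disjoint, no offer is declined, so $F$ is faithful. For $Y\subseteq Y'$, \eqref{eq:mono} and size monotonicity give $|\mu_i|\le|\mu_i'|$ for each $i$. Since no item has two holders, summing over $i$ shows that $F(C)$ is size monotonic. So condition 1 holds.

Now let the domain be $\Csm$ or $\Csm_+$. Condition 1 is (H2), and condition 2 is (H1) for private goods. In either case the tests define priorities given by linear orders, and Lemma~\ref{lem:upper} applies. In the copy problem, $|L|=|Q|+|O|$, because the sets $\mu_j$ are disjoint. We show that $|G(M)|\ge|L|$.

Under condition 1, $G(L)=L$ by Lemma~\ref{lem:pad}(b), and $G$ is size monotonic. Under condition 2, take the allocation $Z$ at $M$ given by Lemma~\ref{lem:pad}(a). The set $L\cap V_j$ is available to $j$, and $\hC_j$ chooses that set in full. Since $\hC_j$ is size monotonic, $|Z_j|\ge|L\cap V_j|$. The sets $Z_j$ are disjoint, so again $|G(M)|\ge|L|$.

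With Lemma~\ref{lem:upper}, this gives $G(M)=Q\cup O$. By substitutes, $Q\subseteq G(Y)=F(C)(Y)$. On $\Csm_+$, the proof of Claim~\ref{cl:upper} gives the reverse inclusion, and hence condition 3. On $\Csm$, the remaining conclusions follow as in the proof of Theorem~\ref{thm:unacc}, with the inclusion just proved in place of Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Proofs From Section~\ref{sec:across}}

\begin{proof}[Proof of Proposition~\ref{prop:across}]
Suppose that a conflict $K$ involves a set $Y$ of at least two items. Form a padded problem with real items $Y$ and $V_j=\{o_j\}\cup\{p_{x,j}:(x,j)\in K\}$. Take the auxiliary items from distinct classes, none of which is the class of $Y$. Let $\hC_j$ be a sum of one-item choices. There is one with ranking $x\succ p_{x,j}$ for each $(x,j)\in K$, and one that ranks $o_j$ above all remaining real items. Then $\hC_j\in\Csm_+$.

Within this problem, a conflict that involves an auxiliary item involves no other item. So, in an allocation without conflicts, an auxiliary item is excluded for a component only if another component holds it. Moreover, the holders of auxiliary items have no effect on which real items are excluded. The proof of Lemma~\ref{lem:pad}(a), which does not use path independence of $G$, therefore applies unchanged.

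Fix $x\in Y$, and consider an allocation settled at $V+x$ for $\hC$. A component $j$ with $(x,j)\notin K$ takes $o_j$ rather than $x$. The pairs of $K$ that involve $x$ form a proper subset of $K$, and so contain no conflict. Hence $x$ is available to every $j$ with $(x,j)\in K$, and $p_{x,j}$ is rejected from $V+x$.

By substitutes, every $p_{x,j}$ is rejected from $M$. Take an allocation settled at $M$ for $\hC$ with union $G(M)$. Each $p_{x,j}$ is available to $j$ and is not chosen, so $j$ holds $x$. The allocation thus contains $K$, a contradiction.
\end{proof}

\end{document}
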